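\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\dv}{div}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\pt{\mathrm{pt}}
\newcommand\Halg{H_{\mathrm{alg}}}

\begin{document}
\title{Potential density on locally complete families of Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit locally complete families of polarized hyper-K\"ahler manifolds of Kummer type, in dimensions $4$, $6$ and $8$, all of whose members are rationally dominated by the product of an abelian fourfold with at most two elliptic K3 surfaces. It follows that rational points are potentially dense on every member defined over a number field, including those of geometric Picard number one. This proves Campana's conjecture for these families.
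\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a hyper-K\"ahler manifold of Kummer type of dimension $2n\geq 4$, that is, a deformation of a generalized Kummer variety. The Beauville--Bogomolov--Fujiki form $q$ gives an isometry
$$H^2(X,\ZZ)\cong U^{3}\oplus \ZZ\delta,\qquad q(\delta)=-2n-2.$$
A primitive ample class $h$ has a degree $q(h)$ and a divisibility $\dv(h)$, the positive generator of $q(h,H^2(X,\ZZ))$. For $n=2,3,4$, let $\cM_n$ be the moduli space of pairs $(X,h)$ with the following invariants:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & \dim X & q(h) & \dv(h)\\ \hline
\cM_2 & 4 & 2 & 2\\
\cM_3 & 6 & 56 & 8\\
\cM_4 & 8 & 6 & 2
\end{array}
\end{equation}
Each $\cM_n$ is irreducible of dimension $4$, and its very general member has Picard number one. Our main geometric result is that all these manifolds can be parametrized by much simpler varieties.

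\begin{thm}\label{thm:main}
Let $n\in\{2,3,4\}$ and let $(X,h)$ be any point of $\cM_n$. Then there is a dominant rational map $Y\dashrightarrow X$, where $Y$ is the product of an abelian fourfold and of $n-2$ projective K3 surfaces of Picard number at least $16$.
\end{thm}

Abelian fourfolds were attached to manifolds of Kummer type by O'Grady and Markman \cite{O,Ma2}, and K3 surfaces by Floccari \cite{F}. These varieties are linked to $X$ by algebraic cycles. For arithmetic purposes it is essential that the link in Theorem \ref{thm:main} is a rational map.

Rational points on a variety $X$ over a number field $k$ are said to be potentially dense if $X(k')$ is Zariski dense for some finite extension $k'$ of $k$. Campana's conjecture \cite{Ca} predicts that this holds for every hyper-K\"ahler variety. Bogomolov and Tschinkel \cite{BT} proved it for K3 surfaces that are elliptic or have infinitely many automorphisms. In higher dimension, the approach through Lagrangian fibrations goes back to Hassett and Tschinkel \cite{HT} and was recently pursued by Gong \cite{G}; fourfolds are the subject of \cite{P4}. Lagrangian fibrations and infinite automorphism groups both require Picard number at least two. In Picard number one, Amerik and Voisin \cite{AV} proved potential density for the varieties of lines of many cubic fourfolds, using a rational self-map of degree $16$. Through Voisin's map \cite{V} from the square of the variety of lines, their result passes to the associated Lehn--Lehn--Sorger--van Straten eightfolds. For the families \eqref{eq:table} we obtain the conjecture with no generality assumption.

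\begin{thm}\label{thm:density}
Let $X$ be a smooth projective variety over a number field $k\subset\CC$. Assume that $(X_\CC,h)\in\cM_n$ for some ample class $h$ and some $n\in\{2,3,4\}$. Then rational points on $X$ are potentially dense. The varieties of this kind that have geometric Picard number one are Zariski dense in $\cM_n$.
\end{thm}

To our knowledge, $\cM_3$ and $\cM_4$ are the first locally complete families in dimension greater than four for which the conjecture is established, and $\cM_3$ contains the first hyper-K\"ahler sixfolds of geometric Picard number one known to satisfy it.

The map of Theorem \ref{thm:main} sends two stable objects to their unique non-split extension. Its model is Voisin's map, in the interpretation of Chen \cite{Ch}. A very general $X$ in $\cM_n$ does not come from stable objects on an abelian surface. Bayer, Perry, Pertusi and Zhao have announced a description of such manifolds by noncommutative abelian surfaces, see \cite[Section 5]{Pe}, but we do not use it. We construct the map along infinitely many divisors of $\cM_n$, where an ordinary abelian surface is available, and we bound the degree of its graph independently of the divisor. This forces the map to exist in general.

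Section \ref{sec:prel} collects the facts that we need on $\cM_n$ and on moduli spaces of stable objects. The extension map is built in Section \ref{sec:ext}, and the degree bound is proved in Section \ref{sec:degree}. In Section \ref{sec:period} we pass to a general and then to an arbitrary member of $\cM_n$, which gives Theorem \ref{thm:main}. Theorem \ref{thm:density} is deduced in Section \ref{sec:points}.

\section{Preliminaries}\label{sec:prel}

We work over $\CC$ until Section \ref{sec:points}.

\subsection{The three moduli spaces}

\begin{lem}\label{lem:irred}
For $n=2,3,4$, the space $\cM_n$ is irreducible of dimension $4$.
\end{lem}
\begin{proof}
Points of $\cM_n$ are constructed in Lemma \ref{lem:pol}. Every connected component of $\cM_n$ is irreducible of dimension $b_2-3=4$ by \cite[Theorem 1.10]{Ma1}. Two pairs lie in the same component if a parallel transport operator maps one polarization to the other \cite[Corollary 7.4]{Ma1}. It is therefore enough to show that the primitive vectors of $U^3\oplus\ZZ\delta$ with the invariants \eqref{eq:table} form one monodromy orbit.

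By \cite[Theorem 1.4]{Ma2}, the monodromy group contains every orientation preserving isometry $g$ that acts on the discriminant group by $\det g$. In particular it contains the Eichler transvections and the reflection in $\delta$. By Eichler's criterion \cite[Proposition 3.3]{GHS}, the orbit of $h$ is then determined by $q(h)$ and by the class of $\pm h/\dv(h)$ in the discriminant group. This group is cyclic, so there is only one possible class when $\dv(h)=2$. For $\cM_3$, write $h=8x+c\delta$ with $x\in U^3$. Then $7=8q(x)-c^2$ with $q(x)$ even. Hence $c^2\equiv 9\pmod{16}$ and $c\equiv\pm3\pmod 8$.
\end{proof}

\subsection{Stable objects on abelian surfaces}
Let $A$ be an abelian surface with $\NS(A)=\ZZ\theta$, where $\theta$ is ample and $\theta^2=2d$. The Mukai pairing on $H^{\mathrm{ev}}(A,\ZZ)$ is
$$\langle (r,\xi,s),(r',\xi',s')\rangle=\xi\xi'-rs'-sr'.$$
It is unimodular. The algebraic part $\Halg=\ZZ\oplus\ZZ\theta\oplus\ZZ$ has signature $(2,1)$ and determinant $-2d$. The Mukai vector of $E\in D^b(A)$ is $\ch(E)$, and $\chi(E,F)=-\langle\ch(E),\ch(F)\rangle$. The abelian fourfold $G=A\times\widehat A$ acts on isomorphism classes of objects by $(x,y)\cdot E=t_x^*E\otimes\mathcal P_y$, where $\mathcal P$ is the Poincar\'e bundle.

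For every $z$ in the upper half plane there is a $G$-invariant stability condition $\sigma$ on $D^b(A)$ with central charge $Z=\langle e^{z\theta},-\rangle$, and the Mukai vector $u$ of any $\sigma$-stable object satisfies $u^2\geq0$; see \cite[Section 15]{Br}. Let $\Pi\subset\Halg\otimes\RR$ be the positive plane spanned by the real and imaginary parts of $e^{z\theta}$. We denote by $M(u)$ the moduli space of $\sigma$-semistable objects with Mukai vector $u$ and fixed phase.

\begin{thm}[\cite{Y1,MYY,Y2,BM1}]\label{thm:known}
Let $u\in\Halg$ be primitive with $u^2\geq2$. Assume that all $\sigma$-semistable objects with Mukai vector $u$ are stable.
\begin{enumerate}
\item $M(u)$ is a smooth irreducible projective variety of dimension $u^2+2$.
\item The determinants of an object and of its Fourier--Mukai transform define, up to translation, a morphism $\alb_u\colon M(u)\to G$. We have $\alb_u(g\cdot E)=\alb_u(E)+\kappa_u(g)$, where $\kappa_u$ is an isogeny of $G$ whose kernel is killed by $u^2/2$. In particular, for any fibre $K(u)$ of $\alb_u$, the action map $\mu_u\colon K(u)\times G\to M(u)$ is finite \'etale.
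\item $K(u)$ is a point if $u^2=2$, a K3 surface if $u^2=4$, and a manifold of Kummer type if $u^2\geq6$.
\item There is a homomorphism $\lambda_u\colon u^\perp\to H^2(M(u),\ZZ)$ with the following properties. If $C\to M(u)$ is a map from a smooth projective curve, given by a family $\cE$, and $\pt_C\otimes u'$ is the component of $\ch(\cE)$ in $H^2(C)\otimes H^{\mathrm{ev}}(A)$, then
$$\lambda_u(x)\cdot C=\langle x,u'\rangle .$$
For $u^2\geq6$, the induced map $u^\perp\to H^2(K(u),\ZZ)$ is a Hodge isometry. For $u^2=4$, we have $(\lambda_u(x)|_{K(u)})^2=2x^2$.
\item For $x$ in one of the two open half-lines of $\Pi\cap u^\perp$, the class $\lambda_u(x)$ has positive degree on every curve in $M(u)$.
\end{enumerate}
\end{thm}

Under the stated assumption, $M(u)$ does not change when $\sigma$ is replaced by a nearby generic stability condition. Items (1)--(4) are proved in \cite{Y1} for sheaves and are carried over to complexes in \cite{MYY,Y2}. The formula for $u^2=4$ is immediate for the Kummer surface, where $u=(1,0,-2)$. As for $u^2\geq6$, the general case is reduced to rank one by the deformations and Fourier--Mukai transforms of these papers, which are compatible with $\lambda_u$; compare \cite{MO}. Item (5) is the positivity theorem \cite[Theorem 1.1]{BM1}.

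We also need the additivity of Mukai's symplectic form. Let $B$ be a smooth affine variety and $\cE$ a perfect complex on $B\times A$. After fixing $H^2(A,\mathcal O_A)\cong\CC$, the component of $\ch_2(\cE)\in H^2(B\times A,\Omega^2_{B\times A})$ in $H^0(B,\Omega_B^2)\otimes H^2(A,\mathcal O_A)$ is a $2$-form $\omega(\cE)$ on $B$. An exact triangle $\cE'\to\cE\to\cE''$ gives
\begin{equation}\label{eq:additive}
\omega(\cE)=\omega(\cE')+\omega(\cE'').
\end{equation}
Up to a universal constant, $\omega(\cE)$ is the trace of the Yoneda product of Kodaira--Spencer classes, see \cite[Chapter 10]{HL}. Universal families exist \'etale locally on $M(u)$, so they define a $2$-form $\omega_u$ on $M(u)$. It is nondegenerate by Serre duality. For any family $\cE$ of objects of $M(u)$, the form $\omega(\cE)$ is the pullback of $\omega_u$.

\section{The extension correspondence}\label{sec:ext}

Fix $(a,b)\in\{(1,1),(1,2),(2,2)\}$, and put $n=a+b$ and $D=4ab-1$. Let $e$ be a positive integer such that
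\begin{equation}\label{eq:large}
d:=ae^2-e+b>(n+1)D.
\end{equation}
Let $A$ be any abelian surface with $\NS(A)=\ZZ\theta$ and $\theta^2=2d$. The vectors
$$v_1=(1,0,-a),\qquad v_2=(e,\theta,ae-1)$$
satisfy $v_1^2=2a$, $v_2^2=2b$ and $\langle v_1,v_2\rangle=1$. They span a positive definite lattice $N$ of determinant $D$, and together with $p=(0,0,1)$ they form a basis of $\Halg$. We set $v=v_1+v_2$, so that $v^2=2n+2$.

We choose $\sigma$ with $\Pi=N_\RR$. This is possible for the following reason. Let $\Omega\in N_\CC$ be a nonzero isotropic vector, so that $\Omega$ and $\overline\Omega$ span $N_\CC$. Since $N^\perp\cap\Halg$ is negative definite and $p^2=0$, we have $\langle\Omega,p\rangle\neq0$. Thus $\Omega$ is proportional to $e^{z\theta}$ for some $z\notin\RR$, and after conjugation we may assume $\operatorname{Im}z>0$.

With this choice, $Z(u)$ depends only on the orthogonal projection $u_N$ of $u$ to $N_\RR$, and $Z\colon N_\RR\to\CC$ is an isomorphism. Exchanging the names of $v_1$ and $v_2$ if necessary, we fix phases $\phi_i$ of $Z(v_i)$ with
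$$\phi_1<\phi_2<\phi_1+1.$$

\begin{lem}\label{lem:small}
Let $u$ be the Mukai vector of a stable object. If $u_N^2\leq 2n+2$, then $u\in N$. Moreover, Theorem \ref{thm:known} applies to each of the vectors $v_1$, $v_2$, $v$ and $v_2-v_1$.
\end{lem}
\begin{proof}
Comparing the determinants of $\Halg$ and $N$, we find $(p-p_N)^2=-2d/D$. If $u\in N+jp$, then
$$0\leq u^2=u_N^2-2dj^2/D,$$
and \eqref{eq:large} gives $j=0$.

Each of the four listed vectors $x$ is primitive in $N$ and satisfies $2\leq x^2\leq2n+2$. A stable factor of a strictly semistable object with Mukai vector $x$ would have $u_N=tx$ with $0<t<1$. The first assertion would give $tx\in N$, which is impossible.
\end{proof}

The next lemma adapts the argument of \cite[Lemma 9.3]{BM2}; see also \cite{LLPZ}.

\begin{lem}\label{lem:stable}
Let $E_1\in M(v_1)$ and $E_2\in M(v_2)$.
\begin{enumerate}
\item Every non-split extension $E_1\to E\to E_2$ is stable.
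\item The cone of every nonzero morphism $E_1\to E_2$ is stable.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases we have a non-split triangle $F_1\to E\to F_2$, where $(F_1,F_2)$ is $(E_1,E_2)$ or $(E_2,E_1[1])$. The objects $F_i$ are stable, their phases satisfy $\psi_1<\psi_2<\psi_1+1$, and their Mukai vectors $u_1,u_2$ form a basis of $N$.

Refine the Harder--Narasimhan filtration of $E$ to a filtration with stable factors. The phases of these factors lie in $[\psi_1,\psi_2]$, and their central charges add up to $Z(u_1+u_2)$. Hence the Mukai vector $u$ of each factor satisfies
$$u_N=t_1u_1+t_2u_2,\qquad 0\leq t_1,t_2\leq1.$$
The quadratic form is convex on $N_\RR$ and is at most $2n+2$ at the vertices of this parallelogram. By Lemma \ref{lem:small}, $u$ is one of $u_1$, $u_2$, $u_1+u_2$.

Suppose that $E$ is not stable. Then it has exactly two factors, and the first one gives a nonzero morphism $F\to E$ with $F$ stable of phase $\psi_2$. Since $\Hom(F,F_1)=0$, the composite $F\to F_2$ is nonzero. It is a map between stable objects of the same phase, so it is an isomorphism. The triangle therefore splits, a contradiction.
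\end{proof}

Consider the closed subset
$$W=\{(E_1,E_2)\in M(v_1)\times M(v_2)\mid \Hom(E_1,E_2)\neq0\}$$
and let $V$ be its complement. Both are invariant under the diagonal action of $G$. The inequalities between the phases and Serre duality give $\Ext^i(E_2,E_1)=0$ for $i\neq1,2$. On $V$ the group $\Ext^2(E_2,E_1)$ vanishes as well. As $\chi(E_2,E_1)=-1$, the space $\Ext^1(E_2,E_1)$ is then a line. By Lemma \ref{lem:stable}, the universal extension, formed \'etale locally, defines a $G$-equivariant morphism
$$\varphi\colon V\to M(v).$$

\begin{prop}\label{prop:etale}
The subset $W$ has codimension at least $2$, and $\varphi$ is \'etale.
\end{prop}
\begin{proof}
The variety $M(v_1)\times M(v_2)$ has dimension $2n+4$ and carries the two symplectic forms $\omega_{v_2}\pm\omega_{v_1}$. Let $W_0$ be a component of $W$, of codimension $c$. Choose a smooth affine variety $B$, \'etale over a dense open subset of $W_0$, which carries universal families $\cE_1,\cE_2$ and a morphism $\cE_1\to\cE_2$ that is nonzero over every point. By Lemma \ref{lem:stable}(2), its cone defines a map $B\to M(v_2-v_1)$. By \eqref{eq:additive}, the restriction of $\omega_{v_2}-\omega_{v_1}$ to $B$ is pulled back by this map. Its rank is thus at most $\dim M(v_2-v_1)=2n$. On the other hand, a symplectic form in dimension $2n+4$ has rank at least $2n+4-2c$ on any subspace of codimension $c$. Hence $c\geq2$.

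Again by \eqref{eq:additive}, we have $\varphi^*\omega_v=\omega_{v_1}+\omega_{v_2}$, so $d\varphi$ is injective everywhere. Since $\dim M(v)=2n+4$, the map $\varphi$ is \'etale.
\end{proof}

We now pass to Albanese fibres. Choose fibres $K_i=K(v_i)$, put $m=n+1$, and set
$$Y=K_1\times K_2\times G,\qquad Y^\circ=\{(E_1,E_2,g)\in Y\mid (E_1,(mg)\cdot E_2)\in V\}.$$
By Theorem \ref{thm:known}(3), $Y$ is the product of an abelian fourfold and $n-2$ K3 surfaces. Define
$$\psi\colon Y^\circ\to M(v),\qquad \psi(E_1,E_2,g)=\varphi(E_1,(mg)\cdot E_2).$$
Determinants are multiplicative in triangles, so $\alb_v(\psi(E_1,E_2,g))=g_0+m\kappa_{v_2}(g)$ for a constant $g_0\in G$. We take $K(v)=\alb_v^{-1}(g_0)$. Since $m$ kills $\ker\kappa_v$, there is an endomorphism $\gamma$ of $G$ with $\kappa_v\circ\gamma=m\kappa_{v_2}$. We obtain a morphism
\begin{equation}\label{eq:f}
f\colon Y^\circ\to K(v),\qquad f(E_1,E_2,g)=(-\gamma(g))\cdot\psi(E_1,E_2,g).
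\end{equation}

\begin{prop}\label{prop:dominant}
The complement of $Y^\circ$ in $Y$ has codimension at least $2$, and $f$ is dominant.
\end{prop}
\begin{proof}
The map
$$G\times Y\to M(v_1)\times M(v_2),\qquad (g',E_1,E_2,g)\mapsto(g'\cdot E_1,(g'+mg)\cdot E_2)$$
is finite \'etale by Theorem \ref{thm:known}(2), and the preimage of $V$ is $G\times Y^\circ$. The first assertion follows from Proposition \ref{prop:etale}. By equivariance of $\varphi$,
$$\mu_v(f(Y^\circ)\times G)=G\cdot\psi(Y^\circ)=\varphi(V).$$
This set is dense in $M(v)$. As $\mu_v$ is finite, $f(Y^\circ)$ is dense in $K(v)$.
\end{proof}

\section{The degree of the graph}\label{sec:degree}

We keep the notation of Section \ref{sec:ext}. Our aim is to bound all numerical invariants of $f$ independently of $e$ and $A$.

Let $w$ be the generator of $N\cap v^\perp$ for which $\lambda_v(w)$ is positive on curves, and let $h=\lambda_v(w)|_{K(v)}$.

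\begin{lem}\label{lem:pol}
The pair $(K(v),h)$ belongs to $\cM_n$.
\end{lem}
\begin{proof}
The class $h$ is primitive and nef, and $q(h)=w^2>0$. It is therefore big, and semiample by the base point free theorem. Being positive on all curves, it is ample.

We use the original labelling $v_1^2=2a$, $v_2^2=2b$. Then $w=\pm(c_1v_1-c_2v_2)$, where $(c_1,c_2)=(1,1)$ if $a=b$ and $(c_1,c_2)=(5,3)$ if $(a,b)=(1,2)$. This gives $w^2=2,56,6$ for $n=2,3,4$. The lattice $N$ is primitive in the unimodular lattice $H^{\mathrm{ev}}(A,\ZZ)$. Hence pairing with elements of $v^\perp$ produces exactly the integral linear forms on $N$ that vanish on $v$. These are the multiples of the form $v_1\mapsto1$, $v_2\mapsto-1$. So $\dv(h)=c_1+c_2$, in agreement with \eqref{eq:table}.
\end{proof}

Computations of the following kind appear in \cite{MO}. The important point is that $d$ does not occur in the answer.

\begin{lem}\label{lem:orbit}
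Let $u$ be as in Theorem \ref{thm:known}, let $E\in M(u)$, and let $o\colon G\to M(u)$ be the map $g\mapsto g\cdot E$. For $x\in\Halg\cap u^\perp$ we have
$$(o^*\lambda_u(x))^4=24\left(\frac{u^2\,x^2}{4}\right)^2.$$
\end{lem}
\begin{proof}
Write $u=(r,c\theta,s)$ and $x=(r',c'\theta,s')$. On $G\times A=A\times\widehat A\times A$, let $\Sigma$ be the sum of the first and last coordinates, and let $\pi$ be the projection to $G$. We regard $\theta$ and $\pt$ as classes on the last factor, and $P=c_1(\mathcal P)$ as a class on the last two factors. The map $o$ is given by the family $\Sigma^*E\otimes\mathcal P$. Thus $-o^*\lambda_u(x)$ is the degree two part of
$$\pi_*\big((r'-c'\theta+s'\pt)\,(r+c\,\Sigma^*\theta+s\,\Sigma^*\pt)\,e^P\big).$$
Write $\theta$ and $P$ also for the corresponding classes on $G$, and let $\widehat\theta=-\pi_*(\theta P^2/2)$. The remaining terms that contribute are
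\begin{gather*}
\pi_*(\pt\cdot\Sigma^*\theta)=\pi_*(\theta\cdot\Sigma^*\pt)=\theta,\qquad \pi_*(\Sigma^*\theta\cdot P^2/2)=-\widehat\theta,\\
\pi_*(\Sigma^*\pt\cdot P)=-P,\qquad \pi_*(\theta\cdot\Sigma^*\theta\cdot P)=-dP.
\end{gather*}
The last identity follows from the preceding one, because $\Sigma^*\pt=(\Sigma^*\theta)^2/2d$. We get
$$-o^*\lambda_u(x)=\alpha\theta+\beta\widehat\theta+\eta P,\qquad \alpha=cs'-sc',\quad\beta=rc'-cr',\quad\eta=dcc'-sr'.$$
In suitable dual bases of $H^1(A)$ and $H^1(\widehat A)$ we have
$$\theta=x_1x_2+d\,x_3x_4,\qquad \widehat\theta=d\,y_1y_2+y_3y_4,\qquad P=\textstyle\sum x_iy_i.$$
Hence $(\alpha\theta+\beta\widehat\theta+\eta P)^4=24(d\alpha\beta-\eta^2)^2$. Finally, $\langle u,x\rangle=0$ means $2dcc'=rs'+sr'$, and this gives
$$d\alpha\beta-\eta^2=(dc^2-rs)(dc'^2-r's')=u^2x^2/4.\qedhere$$
\end{proof}

By Proposition \ref{prop:dominant}, line bundles on $Y^\circ$ extend uniquely to $Y$. We therefore regard pullbacks of divisor classes by $\psi$ and $f$ as classes on $Y$. Let $\nu_i\colon Y\to M(v_i)$ be the maps
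$$\nu_1(E_1,E_2,g)=E_1,\qquad\nu_2(E_1,E_2,g)=(mg)\cdot E_2,$$
and put
$$w_1=w+\langle w,v_2\rangle v_2,\qquad w_2=w-\langle w,v_2\rangle v_1.$$
Then $w_i\in N\cap v_i^\perp$. Both vectors are nonzero, since neither $v_1$ nor $v_2$ is orthogonal to $v$.

\begin{lem}\label{lem:pullback}
In $\NS(Y)$ we have $\psi^*\lambda_v(w)=\nu_1^*\lambda_{v_1}(w_1)+\nu_2^*\lambda_{v_2}(w_2)$.
\end{lem}
\begin{proof}
Since $b_1(K_1)=0$, we have $\NS(Y)=\NS(K_1)\oplus\NS(K_2\times G)$. It suffices to compare degrees on general complete intersection curves $C$ in general fibres of the two projections. Such curves lie in $Y^\circ$.

By Tsen's theorem, $\nu_i|_C$ is given by a family $\cE_i$ on $C\times A$, and we may take one of the two families to be constant. Let $\pt_C\otimes u_i'$ be the component of $\ch(\cE_i)$ in $H^2(C)\otimes H^{\mathrm{ev}}(A)$. The pushforward of $R\mathcal Hom(\cE_2,\cE_1)$ to $C$ is $\cN[-1]$ for a line bundle $\cN$. The components in $H^1(C)\otimes H^{\mathrm{odd}}(A)$ do not contribute to its degree, because one family is constant. The Grothendieck--Riemann--Roch theorem thus gives
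$$\deg\cN=\langle v_2,u_1'\rangle-\langle v_1,u_2'\rangle.$$
The map $\psi|_C$ is given by the universal extension $\cE_1\to\cE\to\cE_2\otimes\cN$. Therefore
$$\psi^*\lambda_v(w)\cdot C=\langle w,u_1'+u_2'+(\deg\cN)v_2\rangle=\langle w_1,u_1'\rangle+\langle w_2,u_2'\rangle.\qedhere$$
\end{proof}

\begin{prop}\label{prop:bound}
There is a constant $c_n$, depending only on $n$, with the following property. The variety $Y$ carries an ample class $L$, which is a sum of pullbacks of polarizations of degree at most $c_n$ on its factors, such that the closure of the graph of $f$ in $Y\times K(v)$ has degree at most $c_n$ with respect to $L+h$.
\end{prop}
\begin{proof}
By Theorem \ref{thm:known}(5), there are signs $\epsilon_i$ such that $\lambda_{v_i}(\epsilon_iw_i)$ is positive on curves. Put
$$L=\nu_1^*\lambda_{v_1}(\epsilon_1w_1)+\nu_2^*\lambda_{v_2}(\epsilon_2w_2).$$
This is a sum of classes $L_1,L_2,L_G$ pulled back from the three factors, each of them positive on curves. If $K_i$ is a surface, then $L_i^2=2w_i^2$ by Theorem \ref{thm:known}(4). By Lemma \ref{lem:orbit},
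$$L_G^4=24\,m^8\,(v_2^2\,w_2^2/4)^2.$$
These numbers are positive, so the three classes are ample. They depend only on the Gram matrix of the ordered pair $(v_1,v_2)$.

Next, $\mu_v^*\lambda_v(w)$ is the sum of $h$ and of a nef class on $G$. By \eqref{eq:f}, we have $\psi=\mu_v\circ(f,\gamma)$, so $\psi^*\lambda_v(w)-f^*h$ is nef. Lemma \ref{lem:pullback} then shows that $L-f^*h$ is nef.

Let $\pi\colon\widetilde Y\to Y$ be a resolution of $f$ that is an isomorphism over $Y^\circ$, and let $\widetilde f\colon\widetilde Y\to K(v)$ be the induced morphism. By the negativity lemma, $\pi^*f^*h-\widetilde f^*h$ is effective. Hence $\pi^*L-\widetilde f^*h$ is pseudoeffective. Intersecting it with products of the nef classes $\pi^*L$ and $\widetilde f^*h$, we obtain
$$(\pi^*L)^{2n-i}(\widetilde f^*h)^i\leq L^{2n}\qquad(0\leq i\leq2n).$$
So the degree of the graph is at most $2^{2n}L^{2n}$.
\end{proof}

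\section{Period maps and degenerations}\label{sec:period}

Let $\mathcal S\subset\cM_n$ be the set of pairs $(K(v),h)$ obtained from all choices of $e$ and $A$ in Section \ref{sec:ext}.

\begin{lem}\label{lem:dense}
The set $\mathcal S$ is Zariski dense in $\cM_n$.
\end{lem}
\begin{proof}
Let $\mathcal F$ be the quotient of the period domain of the lattice $h^\perp$ by its orthogonal group. It is an irreducible quasi-projective fourfold, or a union of two such, and the period map $\cM_n\to\mathcal F$ is algebraic.

By Theorem \ref{thm:known}(4), the Hodge structure $h^\perp$ of $K(v)$ is $N^\perp\subset H^{\mathrm{ev}}(A,\ZZ)$. Its transcendental part is $\theta^\perp\subset H^2(A,\ZZ)$, a lattice of signature $(2,3)$ whose discriminant group has order $2d$. Fix $e$ and let $A$ vary among the surfaces of Picard number one with a polarization of type $(1,d)$. The periods of these surfaces are the very general points of the period domain of $\theta^\perp$. So the closure of the image of $\mathcal S$ contains an irreducible divisor $\mathcal F_e\subset\mathcal F$.

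The number $2d$ can be read off from a very general point of $\mathcal F_e$, so there are infinitely many distinct such divisors. The closure of the image of $\mathcal S$ therefore has dimension $4$, and so does the closure of $\mathcal S$. We conclude by Lemma \ref{lem:irred}.
\end{proof}

The following lemma allows us to pass from general to arbitrary members.

\begin{lem}\label{lem:limit}
Let $\mathcal X\to C$ be a smooth projective family of hyper-K\"ahler manifolds of dimension $2n$ over a smooth curve, and let $0\in C$. Let $\mathcal Y\to C\setminus\{0\}$ be the fibre product of a polarized abelian scheme $\mathcal J$ of relative dimension $4$ and of $n-2$ smooth projective families $\mathcal K_i$ of K3 surfaces. Assume that there is a dominant rational map $F\colon\mathcal Y\dashrightarrow\mathcal X$ over $C$. Then $X_0$ is rationally dominated by the product of an abelian fourfold and $n-2$ projective K3 surfaces.
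\end{lem}
\begin{proof}
We restrict to a small disc $\Delta$ around $0$. After a finite base change, all local monodromies are unipotent. For $t\neq0$, the map $F$ induces a dominant map $f_t\colon Y_t\dashrightarrow X_t$ of constant degree.

We first show that $\mathcal Y$ does not degenerate. The graphs of the $f_t$ define a morphism of variations of Hodge structure $H^{2n}(X_t)\to H^{2n}(Y_t)$. Its image contains $H^{2n,0}(Y_t)$ and has trivial monodromy. Hence, in the limit mixed Hodge structure \cite{S} on $H^{2n}(Y_t)$, the last step of the Hodge filtration lies in the kernel of the logarithm of the monodromy, and so has weight at most $2n$.

This last step is a line, and it is the tensor product of the corresponding lines of the factors. For $H^4(J_t)=\bigwedge^4H^1(J_t)$, the line has type $(4,l)$, where $l$ is the rank of the logarithm of the monodromy on $H^1(J_t)$. For the second cohomology of the $i$-th K3 surface it has type $(2,l_i)$, where $l_i\geq0$ vanishes exactly when the monodromy is trivial. The total weight is $2n+l+\sum l_i$, so $l$ and all the $l_i$ are zero.

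By the N\'eron--Ogg--Shafarevich criterion, $\mathcal J$ extends to an abelian scheme over $\Delta$. By the theorem of Kulikov and Persson--Pinkham \cite{K,PP}, after a further base change each $\mathcal K_i$ extends to a smooth family of K3 surfaces over $\Delta$, bimeromorphic to a projective model. Its central fibre carries a line bundle of positive square, so it is projective. We have thus extended $\mathcal Y$ to a smooth proper family over $\Delta$, with $Y_0$ a product of the required kind.

The map $F$ is meromorphic on this extension. It is holomorphic outside a subset of codimension two, so it induces a rational map $f_0\colon Y_0\dashrightarrow X_0$. Choose nowhere vanishing relative holomorphic $2n$-forms $\Omega_X$ on $\mathcal X$ and $\Omega_Y$ on $\mathcal Y$. By Hartogs' theorem, $F^*\Omega_X=\rho(t)\Omega_Y$ for a holomorphic function $\rho$ on $\Delta$. For $t\neq0$ we have
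$$|\rho(t)|^2\int_{Y_t}\Omega_Y\wedge\overline\Omega_Y=\deg(f_t)\int_{X_t}\Omega_X\wedge\overline\Omega_X .$$
Both integrals have finite nonzero limits as $t\to0$, so $\rho(0)\neq0$. Thus $f_0^*\Omega_X\neq0$, and $f_0$ is dominant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a smooth polarized family $\mathcal X\to T$ over an irreducible variety, such that $(X,h)$ is the fibre over a point $t_0$ and $T\to\cM_n$ is dominant. An open subset of a suitable Hilbert scheme will do. By Lemma \ref{lem:dense}, the preimage of $\mathcal S$ is Zariski dense in $T$.

Polarized abelian fourfolds and polarized K3 surfaces of degree at most $c_n$ form bounded families. Hence all the polarized products $(Y,L)$ of Proposition \ref{prop:bound} occur in one family of such products over a scheme $T'$ of finite type. The integral subvarieties of dimension $2n$ and degree at most $c_n$ in the varieties $Y_{t'}\times X_t$ form a bounded family as well. Among them, the graphs of dominant rational maps are those of degree one over $Y_{t'}$ and of positive degree over $X_t$. They are therefore parametrized by a scheme $\mathcal H$ of finite type over $T'\times T$.

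The image of $\mathcal H$ in $T$ is constructible. It contains the preimage of $\mathcal S$ by Propositions \ref{prop:dominant} and \ref{prop:bound}, so it contains a dense open subset $T^\circ$. Choose a smooth connected curve $C\to T$ that meets $T^\circ$ and has a point $0$ over $t_0$. After replacing $C$ by a neighbourhood of a point over $0$ in a finite cover, the map $C\setminus\{0\}\to T$ lifts to $\mathcal H$. Lemma \ref{lem:limit} now gives a dominant rational map $f\colon Y\dashrightarrow X$, with $Y$ the product of an abelian fourfold and $n-2$ projective K3 surfaces.

Let $S$ be one of these surfaces. The pullback by $f$ of the symplectic form of $X$ is a sum of $2$-forms on the factors of $Y$. It is generically nondegenerate, so its component on $S$ is nonzero. We obtain a nonzero morphism from the rational transcendental Hodge structure of $X$ to that of $S$. The latter is irreducible, so its rank is at most $b_2(X)-1=6$. Hence $S$ has Picard number at least $16$.
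\end{proof}

\section{Rational points}\label{sec:points}

We use two known cases of potential density over number fields: abelian varieties \cite[Section 3]{HT} and K3 surfaces with an elliptic fibration \cite{BT}.

\begin{proof}[Proof of Theorem \ref{thm:density}]
Theorem \ref{thm:main} gives a dominant rational map $f\colon Y\dashrightarrow X_\CC$. The K3 factors of $Y$ have Picard number at least $5$, so they admit elliptic fibrations. The factors of $Y$, these fibrations and the map $f$ are defined over a finitely generated $\overline\QQ$-subalgebra $R\subset\CC$. The target of $f$ is then the constant family $X_{\overline\QQ}\times\operatorname{Spec}R$. Specializing at a general closed point of $\operatorname{Spec}R$, we get a dominant rational map $Y'\dashrightarrow X_{\overline\QQ}$, where $Y'$ is a product of an abelian fourfold and elliptic K3 surfaces over $\overline\QQ$.

Choose a finite extension $k'$ of $k$ over which this map and the factors of $Y'$ are defined, and over which each factor has a Zariski dense set of rational points. Then $Y'(k')$ is Zariski dense. The points of $Y'(k')$ in the domain of the map are sent to a Zariski dense subset of $X(k')$.

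For the last assertion, note that the components of a Hilbert scheme are defined over $\overline\QQ$. So the family $\mathcal X\to T$ used in the proof of Theorem \ref{thm:main} can be chosen over $\overline\QQ$. Its geometric generic fibre has Picard number one. By a theorem of Andr\'e \cite{A}, see also \cite[Theorem 1.1]{MP}, every dense open subset of $T$ contains a $\overline\QQ$-point whose fibre has the same geometric Picard number.
\end{proof}

\begin{rem}
The construction of Section \ref{sec:ext} works for all positive integers $a$ and $b$. If $a$ or $b$ is at least $3$, one factor of $Y$ is itself of Kummer type, and we have no density theorem to apply to its general deformation. This is why our results concern the three families \eqref{eq:table}. We do not prove the conjecture for other polarizations or dimensions.
\end{rem}

\end{document}
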